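\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\pbpoplus}{PBPO$^{+}$\xspace}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\rmono}{\hookrightarrow}

\begin{document}

\title{Strong Matching by a Product:\\ A Short Proof that \pbpoplus Unifies Rewriting in Quasitoposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Strong Matching by a Product}
\institute{}
\maketitle

\begin{abstract}
Overbeek, Endrullis and Rosset proved that in every quasitopos, with regular monic matches, each PBPO, AGREE, SqPO or DPO rule has the same rewrite relation as a single \pbpoplus rule. We give a simpler proof. The main observation is that a PBPO match becomes strong when the type of the rule is multiplied by the partial map classifier of the pattern, and that this does not change the result of rewriting. The theory of materializations is therefore not needed. For DPO, a short direct argument replaces the appeal to $\mathcal{M}$-adhesivity. Apart from textbook properties of quasitoposes, the proof is self-contained. We also show that \pbpoplus is strictly more expressive than the four other formalisms in every quasitopos that is not a preorder.
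\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that a set $G$ is typed by a function $\alpha : G \to \{x,y\}$, and that a rule deletes all elements of type $x$. The pattern of the rule is $\{x\}$, so a match selects one element of type $x$. The Pullback-Pushout (PBPO) approach~\cite{corradini2019pbpo} allows other elements to have type $x$ too. The \emph{strong} matching of \pbpoplus~\cite{overbeek2023quasitoposes} does not. To recover the PBPO behavior under strong matching, give every element a second type: $x$ if it is matched, and $\star$ if it is not. For instance,
\[
\begin{array}{l@{\qquad}c@{\qquad}c@{\qquad}c}
  \text{element of } G & a \text{ (matched)} & b & c \\ \hline
  \text{old type}      & x     & x         & y \\
  \text{new type}      & (x,x) & (\star,x) & (\star,y)
\end{array}
\]
Only the matched element has type $(x,x)$, so the match has become strong. A rule that ignores the first coordinate still deletes $a$ and $b$.

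This construction makes sense in any quasitopos, and we use it to simplify the proof of the main theorem of Overbeek, Endrullis and Rosset~\cite[Section~5]{overbeek2023quasitoposes}. Their theorem says that, with regular monic matches, \pbpoplus models PBPO, AGREE~\cite{corradini2015agree}, SqPO~\cite{corradini2006sesqui} and DPO~\cite{ehrig1973graph}. The longest part of their proof concerns PBPO. It passes to slice categories to obtain a \emph{materialization}~\cite{corradini2019rewriting} of the typing $L \to L'$, which is a terminal object among certain factorizations. But a rewrite step only requires some suitable typing of the host object to exist. It does not require that typing to be unique. So terminality can be given up, and the product $T(L) \times L'$ suffices, where $T(L)$ classifies partial maps into $L$.

Section~\ref{sec:preliminaries} records two elementary facts about pullbacks, and Section~\ref{sec:pbpo} recalls PBPO and \pbpoplus. In Section~\ref{sec:quasitopos} we prove the theorem in full (Theorem~\ref{thm:main}), including the parts that~\cite{overbeek2023quasitoposes} imports from the rewriting literature. The result of~\cite{overbeek2023quasitoposes} on arbitrary PBPO matches follows in a few lines, and we extend its strictness result from graphs to all quasitoposes that are not preorders. The Discussion (Section~\ref{sec:discussion}) compares the two proofs and attributes the ingredients that are not new.

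\section{Preliminaries}
\label{sec:preliminaries}

We use standard categorical language~\cite{adamek2009joy}. Composition is written by juxtaposition, $\pair{f}{g}$ is the morphism into a product with components $f$ and $g$, and $\pi_1,\pi_2$ are the projections.

\begin{lemma}[Pullback Lemma]
\label{lem:pasting}
Let two commuting squares be pasted into a rectangle, and let the square that contains the final corner be a pullback. Then the other square is a pullback iff the rectangle is. Dually for pushouts. \qed
\end{lemma}

\begin{lemma}
\label{lem:postcompose}
Let $fp = gq$. If $(p,q)$ is a pullback of $(cf,cg)$ for some morphism $c$, then it is a pullback of $(f,g)$.
\end{lemma}
\begin{proof}
A cone over $(f,g)$ is a cone over $(cf,cg)$, so it factors uniquely through $(p,q)$. \qed
\end{proof}

\section{PBPO and \pbpoplus: Rule, Match \& Step}
\label{sec:pbpo}

The two formalisms construct steps in the same way, so we define them together. In this section the category has pullbacks and pushouts.

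\begin{definition}[PBPO Rule and Step~\cite{corradini2019pbpo}]
\label{def:pbpo}
A \emph{PBPO rule} $\rho$ is a commuting diagram as on the left.
\begin{center}
\begin{tikzcd}
L \ar[d,"t_L"'] & K \ar[l,"l"'] \ar[d,"t_K"] \ar[r,"r"] & R \\
L' & K' \ar[l,"l'"] &
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
L \ar[d,"m"'] & K \ar[l,"l"'] \ar[d,"u"] \ar[r,"r"] \ar[dr,phantom,"\PO"] & R \ar[d] \\
G_L \ar[d,"\alpha"'] \ar[dr,phantom,"\PB"] & G_K \ar[l,"g"'] \ar[d,"u'"] \ar[r] & G_R \\
L' & K' \ar[l,"l'"] &
\end{tikzcd}
\end{center}
Let a \emph{match} $m : L \to G_L$ and an \emph{adherence} $\alpha : G_L \to L'$ satisfy $\alpha m = t_L$. The \emph{step of $\rho$ at $(m,\alpha)$} is the diagram on the right: pull back $l'$ along $\alpha$, let $u$ be the unique morphism with $gu = ml$ and $u'u = t_K$, and push out $r$ along $u$. Its \emph{result} $G_R$ is determined up to isomorphism.
\end{definition}

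In~\cite{corradini2019pbpo}, a rule also contains a cospan $K' \to R' \leftarrow R$ that makes a second square commute. We omit it because it affects neither applicability nor $G_R$.

\begin{definition}[\pbpoplus Rule and Step~\cite{overbeek2023quasitoposes}]
\label{def:pbpoplus}
A \emph{\pbpoplus rule} is a PBPO rule whose square is a pullback. Its \emph{\pbpoplus steps} are its steps at those $(m,\alpha)$ that are \emph{strong}, meaning that $(m,1_L)$ is a pullback of $(\alpha,t_L)$.
\end{definition}

In~\cite{overbeek2023quasitoposes}, $u$ is specified by the equation $u'u = t_K$ alone. This is the same morphism: the equation gives $\alpha g u = l't_K = t_L l$, and then $gu = ml$ because $(m,\alpha)$ is strong.

\begin{lemma}[Canonical Form~\cite{corradini2019pbpo}]
\label{lem:canonical}
For every PBPO rule there is a PBPO rule with the same $t_L$ and $l'$, whose square is a pullback, and which has the same results at every $(m,\alpha)$.
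\end{lemma}
\begin{proof}
Replace $K$ by the pullback $K_0$ of $t_L$ and $l'$. Replace $r$ by its pushout $r_0 : K_0 \to R_0$ along the induced morphism $k : K \to K_0$. At $(m,\alpha)$ the two rules have the same $G_K$, and the induced morphisms $u : K \to G_K$ and $u_0 : K_0 \to G_K$ satisfy $u = u_0 k$. By Lemma~\ref{lem:pasting}, pushing out $r$ along $u$ and pushing out $r_0$ along $u_0$ give the same result. \qed
\end{proof}

\section{\pbpoplus Unifies Rewriting in Quasitoposes}
\label{sec:quasitopos}

\begin{definition}[Modeling~\cite{overbeek2023quasitoposes}]
For a rule $\rho$ of a formalism $\FF$, write $G_L \Rightarrow_\FF^{\rho,m} G_R$ if some $\FF$ step of $\rho$ with match $m : L \to G_L$ has result $G_R$. The \emph{rewrite relation} $\Rightarrow_\FF^\rho$ is the union of these relations over all permitted matches. A formalism $\GG$ \emph{models} $\FF$, written $\FF \prec \GG$, if every $\FF$ rule has the same rewrite relation as some $\GG$ rule.
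\end{definition}

Unless stated otherwise, the permitted matches are the regular monos. We list the facts we need about quasitoposes in Section~\ref{sec:facts}, and treat PBPO, AGREE (with SqPO) and DPO in Sections~\ref{sec:models:pbpo}, \ref{sec:models:agree} and~\ref{sec:models:dpo}.

\subsection{Quasitoposes}
\label{sec:facts}

Fix a \emph{quasitopos} $\CC$, that is, a finitely complete, finitely cocomplete, locally cartesian closed category with a classifier for regular subobjects. Regular monos are drawn as $\rmono$. The main theorem uses only the following textbook facts; see~\cite[Section~28]{adamek2009joy}, \cite[Section~19]{wyler1991lecture} and~\cite[Section~A2.6]{johnstone2002sketches}.

\begin{enumerate}
\renewcommand{\labelenumi}{(Q\arabic{enumi})}
\setlength{\itemindent}{1.2em}
\item Regular monos are closed under composition and stable under pullback. If $gf$ is a regular mono, then so is $f$.
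\item Every object $B$ has a \emph{partial map classifier} $\eta_B : B \rmono T(B)$. That is, for all $m : X \rmono A$ and $f : X \to B$, exactly one morphism $\varphi(m,f)$ makes
\begin{center}
\begin{tikzcd}[column sep=16mm]
X \ar[d,hook,"m"'] \ar[r,"f"] & B \ar[d,hook,"\eta_B"] \\
A \ar[r,"{\varphi(m,f)}"'] & T(B)
\end{tikzcd}
\end{center}
a pullback. We abbreviate $\varphi(m,1_X)$ to $\overline{m}$.
\item Pulling back along any morphism preserves pushouts, since the pullback functors are left adjoints.
\end{enumerate}

In $\Set$, we have $T(B) = B \uplus \{\star\}$, and $\overline{m}$ sends the elements outside the image of $m$ to $\star$. In general, comparing (Q2) with Definition~\ref{def:pbpoplus} shows that for $m : L \rmono G_L$,
\begin{equation}
\label{eq:strong}
  (m,\alpha) \text{ is strong for the typing } \eta_L
  \quad\Longleftrightarrow\quad \alpha = \overline{m}.
\end{equation}

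\subsection{\pbpoplus Models PBPO}
\label{sec:models:pbpo}

By Lemma~\ref{lem:canonical}, it is enough to translate PBPO rules whose square is a pullback.

\begin{definition}[Product Rule]
For such a rule $\rho$, the \emph{product rule} $\widehat{\rho}$ consists of the top two rows of
\begin{equation}
\label{eq:product}
\begin{tikzcd}[column sep=16mm]
L \ar[d,"{\pair{\eta_L}{t_L}}"'] & K \ar[l,"l"'] \ar[d,"{\pair{\eta_L l}{t_K}}"] \ar[r,"r"] & R \\
T(L) \times L' \ar[d,"\pi_2"'] & T(L) \times K' \ar[l,"1 \times l'"'] \ar[d,"\pi_2"] & \\
L' & K' \ar[l,"l'"] &
\end{tikzcd}
\end{equation}
\end{definition}

The lower square is a pullback, and the rectangle is the square of $\rho$. So the upper square is a pullback, and $\widehat{\rho}$ is a \pbpoplus rule.

\begin{theorem}[\pbpoplus Models PBPO]
\label{thm:pbpo}
For every $m : L \rmono G_L$, we have
${\Rightarrow_{\mathrm{PBPO}}^{\rho,m}} = {\Rightarrow_{\mathrm{PBPO}^{+}}^{\widehat{\rho},m}}$.
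\end{theorem}
\begin{proof}
An adherence for $\widehat{\rho}$ is a pair $\pair{\beta}{\alpha}$ with $\beta m = \eta_L$ and $\alpha m = t_L$. Because the lower square of~\eqref{eq:product} is a pullback, pulling back $1 \times l'$ along $\pair{\beta}{\alpha}$ gives the same $g : G_K \to G_L$ as pulling back $l'$ along $\alpha$. The morphism $u$ is also the same, since in both cases its composites to $G_L$ and $K'$ are $ml$ and $t_K$. Hence the step of $\widehat{\rho}$ at $(m,\pair{\beta}{\alpha})$ and the step of $\rho$ at $(m,\alpha)$ have the same result. This proves $\supseteq$.

For $\subseteq$, let $\alpha m = t_L$ and choose $\beta = \overline{m}$. The square $\pair{\overline{m}}{\alpha}\, m = \pair{\eta_L}{t_L}\, 1_L$ commutes, and composing it with $\pi_1$ gives the pullback that defines $\overline{m}$. By Lemma~\ref{lem:postcompose}, $(m,\pair{\overline{m}}{\alpha})$ is strong. \qed
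\end{proof}

The next corollary recovers the result of~\cite{overbeek2023quasitoposes} for unrestricted matches. It is not needed for the main theorem, and it uses one more fact: every morphism of a quasitopos is an epi followed by a regular mono~\cite[Proposition~28.10]{adamek2009joy}.

\begin{corollary}
\label{cor:arbitrary}
If arbitrary matches are permitted for a PBPO rule $\rho$, then its rewrite relation is a union of rewrite relations of \pbpoplus rules.
\end{corollary}
\begin{proof}
For each factorization $t_L = fe$ with $e$ epic, let $\rho_e$ be $\rho$ with $l$ and $t_L$ replaced by $el$ and $f$. If $m = m'e$, then $\alpha m = t_L$ iff $\alpha m' = f$, and in that case $\rho$ at $(m,\alpha)$ and $\rho_e$ at $(m',\alpha)$ have the same $G_K$, $u$ and $G_R$. Every $(m,\alpha)$ with $\alpha m = t_L$ arises in this way with $m'$ regular monic: factor $m = m'e$ and put $f = \alpha m'$. So the relation of $\rho$ is the union of the relations of the $\rho_e$ with regular monic matches. Apply Lemma~\ref{lem:canonical} and Theorem~\ref{thm:pbpo} to each $\rho_e$. \qed
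\end{proof}

\subsection{\pbpoplus Models AGREE and SqPO}
\label{sec:models:agree}

\begin{definition}[AGREE Rewriting~\cite{corradini2015agree}]
An \emph{AGREE rule} $\rho$ is a span $L \xleftarrow{l} K \xrightarrow{r} R$ with a regular mono $t_K : K \rmono K'$. Its step at $m : L \rmono G_L$ is the step of Definition~\ref{def:pbpo} for $t_L = \eta_L$, $l' = \varphi(t_K,l)$ and $\alpha = \overline{m}$.
\end{definition}

\begin{proposition}[\pbpoplus Models AGREE]
\label{prop:agree}
Adding $t_L = \eta_L$ and $l' = \varphi(t_K,l)$ to an AGREE rule gives a \pbpoplus rule with the same steps at every $m : L \rmono G_L$.
\end{proposition}
\begin{proof}
The square of the rule is a pullback by (Q2). By~\eqref{eq:strong}, $\overline{m}$ is the one adherence that is strong with $m$. \qed
\end{proof}

\begin{definition}[SqPO Rewriting~\cite{corradini2006sesqui}]
A \emph{final pullback complement} of $K \xrightarrow{l} L \xrightarrow{m} G_L$ is a pair $K \xrightarrow{u} G_K \xrightarrow{g} G_L$ such that
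\begin{enumerate}
\item the square $ml = gu$ is a pullback; and
\item for all $h : X \to K$, $e : X \to Y$ and $f : Y \to G_L$ such that $(lh,e)$ is a pullback of $(m,f)$, there is a unique $k : Y \to G_K$ with $gk = f$ and $ke = uh$.
\end{enumerate}
An \emph{SqPO rule} is a span $L \xleftarrow{l} K \xrightarrow{r} R$. Its step at $m$ consists of a final pullback complement $(u,g)$ of $(l,m)$ and a pushout of $r$ along $u$.
\end{definition}

\begin{proposition}[AGREE Models SqPO~\cite{corradini2015agree}]
\label{prop:sqpo}
Adding $t_K = \eta_K$ to an SqPO rule gives an AGREE rule with the same results at every $m : L \rmono G_L$.
\end{proposition}
\begin{proof}
Final pullback complements are unique up to isomorphism, so it suffices to show that the pair $(u,g)$ of the AGREE step is one. Pasting the square $ml = gu$ with the pullback $\overline{m}g = l'u'$ gives the pullback that defines $l' = \varphi(\eta_K,l)$. So the first condition holds by Lemma~\ref{lem:pasting}.

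Let $h,e,f$ be as in the second condition. Then $e$ is a regular mono, and $\overline{m}f = \varphi(e,lh)$ by pasting pullbacks. Since $G_K$ is a pullback and $fe = guh$, the required morphisms $k$ correspond bijectively, via $v = u'k$, to the morphisms $v : Y \to T(K)$ with $ve = \eta_K h$ and $l'v = \overline{m}f$. For any $v$ with $ve = \eta_K h$, the left square of
\begin{center}
\begin{tikzcd}[column sep=12mm]
X \ar[d,hook,"e"'] \ar[r,"h"] & K \ar[d,hook,"\eta_K"'] \ar[r,"l"] \ar[dr,phantom,"\PB"] & L \ar[d,hook,"\eta_L"] \\
Y \ar[r,"v"'] & T(K) \ar[r,"l'"'] & T(L)
\end{tikzcd}
\end{center}
is a pullback iff the rectangle is. That is, $v = \varphi(e,h)$ iff $l'v = \varphi(e,lh) = \overline{m}f$. So $\varphi(e,h)$ is the unique solution. \qed
\end{proof}

\subsection{\pbpoplus Models DPO}
\label{sec:models:dpo}

\begin{definition}[DPO Rewriting~\cite{ehrig1973graph}]
A \emph{DPO rule} is a span $L \xleftarrow{l} K \xrightarrow{r} R$ with $l$ a regular mono. A step at $m : L \to G_L$ consists of a pair $K \xrightarrow{u} G_K \xrightarrow{g} G_L$ that makes $ml = gu$ a pushout square, and a pushout of $r$ along $u$.
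\end{definition}

We only have to understand pushouts in which \emph{both} given morphisms are regular monos. For these, the Van Kampen property has a direct proof.

\begin{lemma}
\label{lem:cube}
Let $A \xrightarrow{a} P \xleftarrow{b} B$ be a pushout of regular monos $i : K \rmono A$ and $j : K \rmono B$.
\begin{enumerate}
\item The square is a pullback, and $a$ and $b$ are regular monos.
\item In a commutative cube
\begin{center}
\begin{tikzcd}[row sep={24,between origins},column sep={32,between origins}]
& K_1 \ar[rr] \ar[dd] \ar[dl] & & B_1 \ar[dd] \ar[dl] \\
A_1 \ar[rr,crossing over] \ar[dd] & & P_1 & \\
& K \ar[rr,"j",pos=0.25] \ar[dl,"i"'] & & B \ar[dl,"b"] \\
A \ar[rr,"a"'] & & P \ar[from=uu,crossing over] &
\end{tikzcd}
\end{center}
whose faces over $i$ and $j$ are pullbacks, the top face is a pushout iff the faces over $a$ and $b$ are pullbacks.
\end{enumerate}
\end{lemma}
\begin{proof}
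(1) Since $\eta_A i = \varphi(j,i)\,j$, there is $c : P \to T(A)$ with $ca = \eta_A$ and $cb = \varphi(j,i)$. The square is a pullback by Lemma~\ref{lem:postcompose}, and $a$ is a regular mono by (Q1). By symmetry, so is $b$.

(2) The direction $\Longleftarrow$ is (Q3). For $\Longrightarrow$, pull the top face back along $a$. The morphisms from $K_1$ and $A_1$ to $P$ factor through the mono $a$, so these two objects are unchanged. Pasting the face over $j$ with the bottom face shows that $K_1 \to A \times_P B_1$ is an isomorphism. By (Q3) we obtain a pushout
\begin{center}
\begin{tikzcd}[row sep=5mm]
K_1 \ar[r,"\cong"] \ar[d] & A \times_P B_1 \ar[d] \\
A_1 \ar[r] & A \times_P P_1
\end{tikzcd}
\end{center}
Hence $A_1 \to A \times_P P_1$ is an isomorphism, which says that the face over $a$ is a pullback. The face over $b$ is symmetric. \qed
\end{proof}

Following~\cite{overbeek2023quasitoposes}, extend a DPO rule $\rho$ by $t_K = \eta_K$ and by the pushout $L \xrightarrow{t_L} L' \xleftarrow{l'} T(K)$ of $l$ and $\eta_K$. By Lemma~\ref{lem:cube}(1), this gives a \pbpoplus rule $\tau$.

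\begin{theorem}[\pbpoplus Models DPO]
\label{thm:dpo}
For every $m : L \rmono G_L$, we have
${\Rightarrow_{\mathrm{DPO}}^{\rho,m}} = {\Rightarrow_{\mathrm{PBPO}^{+}}^{\tau,m}}$.
\end{theorem}
\begin{proof}
Both kinds of step end by pushing out $r$ along $u$, so we show that they allow the same pairs $(u,g)$. We apply Lemma~\ref{lem:cube}(2) to the cube
\begin{center}
\begin{tikzcd}[row sep={27,between origins},column sep={36,between origins}]
& K \ar[rr,"u"] \ar[dd,equals] \ar[dl,"l"'] & & G_K \ar[dd,"u'"] \ar[dl,"g"'] \\
L \ar[rr,crossing over,"m",pos=0.25] \ar[dd,equals] & & G_L & \\
& K \ar[rr,"\eta_K",pos=0.25] \ar[dl,"l"'] & & T(K) \ar[dl,"l'"] \\
L \ar[rr,"t_L"'] & & L' \ar[from=uu,crossing over,"\alpha",pos=0.75] &
\end{tikzcd}
\end{center}
in which the face over $l$ is trivially a pullback.

$\supseteq$: A \pbpoplus step gives such a cube, with pullbacks over $t_L$ and $l'$. By Lemma~\ref{lem:pasting}, the face over $\eta_K$ is then a pullback too. So the top face is a pushout.

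$\subseteq$: A DPO step gives the top face, as a pushout. Since $gu = ml$, (Q1) shows that $u$ is a regular mono. Put $u' = \overline{u}$, which makes the face over $\eta_K$ a pullback. As $t_L l = l'\eta_K = l'u'u$, the top pushout yields $\alpha$ with $\alpha m = t_L$ and $\alpha g = l'u'$. This completes the cube, so the faces over $t_L$ and $l'$ are pullbacks. The first says that $(m,\alpha)$ is strong. The second, with $gu = ml$ and $u'u = \eta_K$, says that $(u,g)$ is the pair of the step of $\tau$ at $(m,\alpha)$. \qed
\end{proof}

We have now proved the theorem of Overbeek, Endrullis and Rosset.

\begin{theorem}[Main Theorem]
\label{thm:main}
In every quasitopos, with regular monic matches,
\[
  \mathrm{SqPO} \prec \mathrm{AGREE} \prec \mathrm{PBPO}^{+}, \qquad
  \mathrm{PBPO} \prec \mathrm{PBPO}^{+}, \qquad
  \mathrm{DPO} \prec \mathrm{PBPO}^{+}.
\]
Each translation preserves the pattern $L$ and the results at each individual match.
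\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:sqpo} and~\ref{prop:agree}, Lemma~\ref{lem:canonical} with Theorem~\ref{thm:pbpo}, and Theorem~\ref{thm:dpo}. \qed
\end{proof}

\begin{remark}
In each \pbpoplus rule constructed above, the typing of $L$ is a regular mono, by (Q1), (Q2) or Lemma~\ref{lem:cube}(1). A strong match is a pullback of this typing, so it is a regular mono as well. No restriction on matches has to be imposed on the \pbpoplus side.
\end{remark}

For graphs, \cite{overbeek2023quasitoposes} also shows that \pbpoplus is strictly more expressive. This holds more generally.

\begin{proposition}
\label{prop:strict}
If $\CC$ is not a preorder, then some \pbpoplus rule has a rewrite relation that is not a union of rewrite relations of PBPO, AGREE, SqPO and DPO rules.
\end{proposition}
\begin{proof}
In each of these four formalisms, a rule that applies to $G$ at $m$ also applies to $G+G$ at $\iota_1 m$. This match is permitted because the injection $\iota_1$ is split by the codiagonal $\nabla$, and hence is a regular mono. For PBPO, use the adherence $\alpha\nabla$. For DPO, use the pushout complement $G_K + G$. AGREE and SqPO rules apply at every regular mono.

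Now take the \pbpoplus rule whose five objects are all the terminal object $1$. Its strong matches are the isomorphisms $1 \to G$, so it rewrites exactly the terminal objects. If its relation were a union as described, then $1+1$ would be terminal, and the two injections $1 \to 1+1$ would coincide. As $X \times -$ preserves coproducts, the two injections $X \to X+X$ would coincide for every $X$. Then $f = [f,g]\iota_1 = [f,g]\iota_2 = g$ for all parallel $f$ and $g$, so $\CC$ would be a preorder. \qed
\end{proof}

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:main} is due to Overbeek, Endrullis and Rosset~\cite{overbeek2023quasitoposes}, and is also the central result of Overbeek's dissertation~\cite{overbeek2024thesis}. We compare our proof with the one in~\cite{overbeek2023quasitoposes}, first for PBPO and then for the other formalisms.

\subsection{PBPO}

The strategy of refining the type $L'$ and pulling the rule back along the refinement comes from~\cite{overbeek2021pbpo,overbeek2023quasitoposes}. In~\cite{overbeek2021pbpo}, the existence of suitable refinements is called \emph{strong amendability}. Both papers obtain the refinement from partial map classifiers in the slice over $L'$, that is, from the materialization of Corradini et al.~\cite{corradini2019rewriting}; \cite{overbeek2023quasitoposes} credits Shulman with identifying the sufficient conditions. To do so in a quasitopos, \cite{overbeek2023quasitoposes}
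\begin{itemize}
\item uses that slices of quasitoposes are quasitoposes;
\item proves, through a series of results on equalizers, that the forgetful functor of a slice reflects regular monos;
\item adapts the existence theorem for materializations to regular monos; and
\item forms a class of compacted rules from epi--regular mono factorizations, which it then reduces to a single rule.
\end{itemize}
Our contribution is that $T(L) \times L'$ can serve as the refinement, which removes all four steps. We have not found this construction in the literature. It needs only finite limits, pushouts and one partial map classifier, so Theorem~\ref{thm:pbpo} holds for any stable system of monos in a category with this structure.

The price is some redundancy in the type. In the example of Section~\ref{sec:introduction}, the product contains the type $(x,y)$, which behaves like $(\star,y)$ and is absent from the materialization. Thus several adherences for $\widehat{\rho}$ may represent one adherence for $\rho$. This is invisible in the rewrite relation, but the materialization is preferable if one wants to count adherences.

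\subsection{AGREE, SqPO and DPO}

The translations of AGREE and DPO rules are those of~\cite{overbeek2023quasitoposes}, as is the proof of Proposition~\ref{prop:agree}. Lemma~\ref{lem:canonical} and Proposition~\ref{prop:sqpo} are due to Corradini et al.~\cite{corradini2019pbpo,corradini2015agree}, and the connection between final pullback complements and partial map classifiers goes back to Dyckhoff and Tholen~\cite{dyckhoff1987exponentiable}. We included their proofs so that no part of the theorem rests on a cited rewriting result.

For DPO, \cite{overbeek2023quasitoposes} uses two arrangements of the cube in Theorem~\ref{thm:dpo}, and cites that quasitoposes are $\mathcal{M}$-adhesive~\cite{heindel2010hereditary,ehrig2010categorical} and rm-quasiadhesive~\cite{garner2012axioms}. With the square of the rule at the bottom, one arrangement serves both directions and only Lemma~\ref{lem:cube} is needed. We claim no novelty for that lemma. Its first part and the classifier argument for it are standard (cf.~\cite[Lemma~A2.6.2]{johnstone2002sketches}). Its second part is a form of the horizontal weak Van Kampen property~\cite{ehrig2010categorical,behr2023fundamentals}, and Garner and Lack~\cite{garner2012axioms} likewise derive Van Kampen properties from the stability of pushouts. The point of using this case is that its proof takes only a few lines from (Q1)--(Q3).

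\end{document}
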